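\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\ombar}{\overline\Omega}
\newcommand{\intom}{\int_\Omega}
\newcommand{\tmax}{T_{\max}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\linf}{{L^\infty(\Omega)}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Chemotaxis with indirect signal absorption in every dimension:\\
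radial data of arbitrary size and a dimension-free signal threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper concerns the Neumann problem for
\begin{align*}
  \begin{cases}
    u_t = \Delta u - \nabla \cdot (u \nabla v), \\
    v_t = \Delta v - vw, \\
    w_t = -\delta w + u
  \end{cases}
\end{align*}
in smooth bounded domains of $\R^n$, $n \ge 3$. No entropy is known for this system, and its conserved mass is supercritical when $n \ge 5$.\\[5pt]
We prove that radially symmetric solutions in balls are global, in every dimension and for data of any size.
Without symmetry, solutions are global if $\|v_0\|_{L^\infty} \le \pi\sqrt{n/(n-1)}$, so that the admissible signal does not shrink as $n$ grows.
For the remaining data we do not decide whether blow-up occurs. We show that it would have to exhaust the signal in finite time and be faster than self-similar.
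Finally, every global solution converges to the homogeneous equilibrium.\\[5pt]
The proofs rest on the fact that, around each point, the signal gradient is significant on only a bounded number of length scales.\\[5pt]
\textbf{AMS Classification (2020):} 35K55 (primary), 35A01, 35B40, 35B44, 92C17 (secondary)
\end{abstract}

\section{Introduction}

\paragraph{The model.}
Cells that climb the gradient of a nutrient while using it up have been described by taxis equations since the work of Keller and Segel \cite{KS}. The basic example is
\begin{align} \label{prob:direct}
  \begin{cases}
    u_t = \Delta u - \nabla \cdot (u \nabla v), \\
    v_t = \Delta v - uv.
  \end{cases}
\end{align}
For $n \ge 3$, classical solutions were long available only for small signals \cite{Tao, BK}, while large data were treated with weak solutions \cite{TW}.
Recently, Shi, Wang and Yang \cite{SWY1, SWY2} obtained global classical solutions for large data in every dimension.
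Their argument depends on an entropy inequality that couples $\int u \log u$ with the Fisher information of the signal.

Fuest \cite{F} introduced a variant in which the signal is absorbed by an immobile substance $w$ that the cells deposit:
\begin{align} \label{prob:p} \tag{P}
  \begin{cases}
    u_t = \Delta u - \nabla \cdot (u \nabla v) & \text{in } \Omega \times (0, T), \\
    v_t = \Delta v - vw & \text{in } \Omega \times (0, T), \\
    w_t = -\delta w + u & \text{in } \Omega \times (0, T), \\
    \partial_\nu u = \partial_\nu v = 0 & \text{on } \partial\Omega \times (0, T), \\
    (u, v, w)(\cdot, 0) = (u_0, v_0, w_0) & \text{in } \Omega.
  \end{cases}
\end{align}
Here $\Omega \subset \R^n$ is a smooth bounded domain, $\delta > 0$, and for some $\beta \in (0,1)$,
\begin{align} \label{eq:data}
  u_0 \in C^0(\ombar), \quad v_0 \in W^{1,\infty}(\Omega), \quad w_0 \in C^\beta(\ombar), \qquad
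  u_0, v_0, w_0 \ge 0, \quad u_0 \not\equiv 0.
\end{align}
He observed that the cancellation behind the entropy of \eqref{prob:direct} is lost for \eqref{prob:p}.
He proved global existence and convergence when $n \le 2$ or $\|v_0\|_\linf \le \frac1{3n}$.
Further criteria for \eqref{prob:p} and its variants are given in \cite{LLH, FV}.
In high dimensions, the results known to us either add damping to the system or bound $\|v_0\|_\linf$ by a number that tends to zero as $n \to \infty$.

Scaling explains this. Apart from the term $\delta w$, the equations are invariant under
\begin{align*}
  (u, v, w) \mapsto (\lambda^4 u, v, \lambda^2 w)(\lambda x, \lambda^2 t).
\end{align*}
The critical Lebesgue space for $u$ is therefore $L^{n/4}$, and the conserved mass is supercritical for $n \ge 5$.
The usual functionals $\int u^p \varphi(v)$ tolerate signals of size about $p^{-1/2}$, and they have been used with $p$ proportional to $n$.
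Our aim is to prove regularity without passing through such a bound.

\paragraph{Main ideas and results I: Global existence.}
Since $v^2$ is a bounded subsolution of the heat equation, the backward heat potential of $|\nabla v|^2$ is bounded.
This potential is a sum of nonnegative contributions, one from each length scale.
Around any point, all but a bounded number of these contributions are small (Lemma~\ref{lm:diss}).
The flatness of the signal on small backward cylinders is also used in \cite{SWY1, SWY2}, together with the entropy. Here we use it to count scales.

On a scale with small contribution, $u$ should behave like a solution of the heat equation. On each of the few other scales, we can afford to lose a constant factor.
Multiplying over all scales then gives a subcritical bound for the mass of small balls.
The difficulty is to show that mass cannot be carried into a small ball from far away in a short time.
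We establish this in three situations.

In general domains it follows from a local estimate for $\int u^p \Phi$ with a single exponent $p \in (1 - \frac1n, 1)$ and a suitable weight $\Phi$.
Sublinear functionals were brought to \eqref{prob:p} in \cite{F}, and they were used earlier to construct weak solutions in \cite{SW, LW}.
Our first weight is a power of $\cos(\kappa v)$; trigonometric weights appear for instance in \cite{BK, SWY2}.
Our second weight is $e^{-F}$, where $F$ is the \emph{forward} heat potential of $|\nabla v|^2$. This choice is modeled on the theory of exponential BMO martingales \cite{Kaz}.
We control $F$ by means of a one-sided bound for $v_t$, which comes from the indirect mechanism.

In the radial case we work with the mass function of J\"ager and Luckhaus \cite{JL}, which was applied to a parabolic--elliptic consumption model in \cite{AKL}.
It solves an equation without divergence structure. Moser's logarithmic estimate \cite{Moser} applies to that equation whatever the size of the signal.

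Let $\tmax$ be the maximal existence time of the classical solution, see Lemma~\ref{lm:local}.

\begin{theorem} \label{th:global}
  Let $n \ge 3$, let $\Omega \subset \R^n$ be a smooth bounded domain, and assume $\delta > 0$ and \eqref{eq:data}. Then $\tmax = \infty$ in each of the following cases:
  \begin{enumerate}
    \item $\Omega$ is a ball and $u_0, v_0, w_0$ are radially symmetric;
    \item $\|v_0\|_\linf \le \pi \sqrt{\frac{n}{n-1}}$.
  \end{enumerate}
\end{theorem}

There is no restriction on size in (i), and the condition $\|v_0\|_\linf \le \pi$ suffices in every dimension in (ii).
We do not settle the case of nonradial data with a larger signal. For such data we show what a singularity would have to look like.

\begin{theorem} \label{th:blowup}
  Let $n \ge 3$, let $\Omega \subset \R^n$ be a smooth bounded domain, and assume $\delta > 0$ and \eqref{eq:data}. If $T \defs \tmax$ is finite, then
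  \begin{align} \label{eq:exhaust}
    \lim_{t \nearrow T} \min_{\ombar} v(\cdot, t) = 0,
    \qquad \text{although} \qquad
    \max_{\ombar} v(\cdot, t) > \pi \sqrt{\tfrac{n}{n-1}} \quad \text{for all } t < T.
  \end{align}
  Moreover,
  \begin{align} \label{eq:kato}
    \limsup_{t \nearrow T} \Big\| \int_0^{T-t} e^{\sigma\Delta} w(\cdot, t) \dd\sigma \Big\|_\linf = \infty.
  \end{align}
  In particular, neither $(T-t)\|w(\cdot, t)\|_\linf$ nor $(T-t)^2 \|u(\cdot, t)\|_\linf$ is bounded.
\end{theorem}

The quantity in \eqref{eq:kato} is scale invariant, and its mere boundedness prevents blow-up.
Thus there is no blow-up at the self-similar rate, and no blow-up while the signal stays away from zero.

\paragraph{Main ideas and results II: Large time behavior.}
In \cite{F}, convergence is derived for global solutions that obey a time-independent bound for $\nabla v$ in some $L^q(\Omega)$, $q > n$.
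This hypothesis holds automatically. A lower bound for $\int \log w$ forces $v$ to decay, and then the small-signal result of \cite{F} takes over.

\begin{theorem} \label{th:conv}
  Let $n \ge 3$, let $\Omega \subset \R^n$ be a smooth bounded domain, and assume $\delta > 0$ and \eqref{eq:data}.
  If $\tmax = \infty$, as is the case in Theorem~\ref{th:global}, then the solution is bounded. Moreover, there is $\alpha \in (0,1)$ such that
  \begin{align} \label{eq:conv}
    u(\cdot, t) \to \overline u_0 \text{ and } v(\cdot, t) \to 0 \text{ in } C^{2+\alpha}(\ombar), \qquad
    w(\cdot, t) \to \frac{\overline u_0}{\delta} \text{ in } C^\alpha(\ombar)
  \end{align}
  as $t \to \infty$, where $\overline u_0 \defs \frac1{|\Omega|} \intom u_0$.
\end{theorem}

\section{Preliminaries}

We fix $n \ge 3$, $\Omega$, $\delta$ and data as in \eqref{eq:data}. We write $M \defs \|v_0\|_\linf$ and $\Omega_r(y) \defs \Omega \cap B_r(y)$.
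The following facts are Lemmas~2.1 and~2.2 and Theorems~1.1 and~1.2 of \cite{F}.

\begin{lemma} \label{lm:local}
  There are $\tmax \in (0, \infty]$ and a unique classical solution of \eqref{prob:p} with
  \begin{align*}
    u &\in C^0(\ombar \times [0, \tmax)) \cap C^{2,1}(\ombar \times (0, \tmax)), \\
    v &\in \textstyle\bigcap_{q > n} C^0([0, \tmax); W^{1,q}(\Omega)) \cap C^{2,1}(\ombar \times (0, \tmax)), \\
    w &\in C^0(\ombar \times [0, \tmax)) \cap C^{0,1}(\ombar \times (0, \tmax)).
  \end{align*}
  It satisfies the variation-of-constants formulas. For $t \in (0, \tmax)$ we have $u, w > 0$ and $0 \le v \le M$ in $\ombar$, and $\intom u = \intom u_0$.
  If $\tmax < \infty$, then $\|u(\cdot, t)\|_\linf + \|\nabla v(\cdot, t)\|_{L^q(\Omega)}$ is unbounded for every $q > n$.
  If $M \le \frac1{3n}$, then $\tmax = \infty$ and \eqref{eq:conv} holds for some $\alpha \in (0,1)$.
\end{lemma}

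We may therefore assume $v_0 \not\equiv 0$, so that $v > 0$ at positive times.
As in \cite{F}, the solution at any positive time can serve as a new initial datum. Uniqueness shows that radial symmetry is preserved.
The third equation gives
\begin{align} \label{eq:w}
  w(\cdot, t) \ge e^{-\delta(t-s)} w(\cdot, s) \quad \text{for } s \le t,
  \qquad \text{and} \qquad
  w(\cdot, t) \le w_0 + \int_0^t u(\cdot, s) \dd s.
\end{align}

Let $G(x, y, \tau)$ be the kernel of the Neumann heat semigroup $e^{\tau\Delta}$. It is symmetric in $x$ and $y$. There is $K > 0$ such that for $x, y \in \ombar$ and $0 < \tau \le 1$,
\begin{align}
  G(x, y, \tau) + \sqrt\tau \, |\nabla_x G(x, y, \tau)| &\le K \tau^{-n/2} e^{-|x-y|^2/(K\tau)}, \label{eq:upper} \\
  G(x, y, \tau) &\ge K^{-1} \tau^{-n/2} e^{-K|x-y|^2/\tau}. \label{eq:lower}
\end{align}
These bounds are classical; see \cite[Lemma~2.2]{SWY2} for \eqref{eq:upper} and \cite{CK} for \eqref{eq:lower}.

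An \emph{$r$-net} is a maximal family of points $y_i \in \ombar$ with mutual distances at least $r$.
The balls $B_r(y_i)$ cover $\ombar$, and a ball of radius $\lambda r$ contains at most $(2\lambda+1)^n$ of the points.
Hence $\sum_i e^{-c|y_i - x|/r} \le C(c, n)$ for all $x \in \R^n$ and $c > 0$.

Constants $c, C > 0$ may depend on the solution at hand, but never on the centers, times and radii of the cylinders considered.
In the next lemma and in its applications, $\nabla v$ is extended by zero to times outside $(0, \tmax)$.

\begin{lemma} \label{lm:diss}
  For all $x_0 \in \ombar$ and $t_0 \in \R$,
  \begin{align} \label{eq:diss}
    \int_{t_0 - 1}^{t_0} \intom (t_0 - s)^{-n/2} e^{-K|x - x_0|^2/(t_0 - s)} |\nabla v(x, s)|^2 \dd x \dd s \le K M^2.
  \end{align}
  In particular,
  \begin{align} \label{eq:carleson}
    \int_{t - r^2}^{t} \int_{\Omega_r(x_0)} |\nabla v|^2 \le C r^n \qquad \text{for } t \in \R \text{ and } 0 < r \le \tfrac12.
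  \end{align}
  Moreover, let $\theta, \eta \in (0,1)$ and $\Lambda \ge 1$. If $r_k = \theta^k r_0$ and $\Lambda r_0^2 \le 1$, then
  \begin{align} \label{eq:count}
    \sum_{k \ge 0} r_k^{-n} \int_{t_0 - \Lambda r_k^2}^{t_0 - \eta r_k^2} \int_{\Omega_{\Lambda r_k}(x_0)} |\nabla v|^2 \le C(\theta, \eta, \Lambda).
  \end{align}
\end{lemma}
\begin{proof}
  For $0 < s < \min\{t_0, \tmax\}$ we have
  \begin{align*}
    \frac{\mathrm d}{\mathrm ds} e^{(t_0 - s)\Delta} v^2(\cdot, s) = -2 e^{(t_0 - s)\Delta} \big( |\nabla v|^2 + v^2 w \big)(\cdot, s).
  \end{align*}
  Integration and \eqref{eq:lower} give \eqref{eq:diss}. The choice $t_0 = t + r^2$ gives \eqref{eq:carleson}.

  On the $k$-th cylinder in \eqref{eq:count}, the kernel in \eqref{eq:diss} is at least $\Lambda^{-n/2} e^{-K\Lambda^2/\eta} r_k^{-n}$.
  Each time belongs to at most $1 + \log(\Lambda/\eta)/\log(\theta^{-2})$ of these cylinders. This proves \eqref{eq:count}.
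\end{proof}

\section{Global existence} \label{sec:global}

Throughout this section we suppose that $T \defs \tmax$ is finite.
After restarting the solution at a positive time, we may assume that $T \le 1$, that $v_0 > 0$ in $\ombar$, and that $u, v \in C^{2,1}(\ombar \times [0, T))$.

\subsection{Sharper extensibility criteria}

We first identify a subcritical bound that suffices for continuation.

\begin{lemma} \label{lm:morrey}
  There is no $C > 0$ such that
  \begin{align} \label{eq:morrey}
    \int_{\Omega_r(y)} w(\cdot, t) \le C r^{n-1} \qquad \text{for all } y \in \ombar, \ r \in (0, 1], \ t \in (0, T).
  \end{align}
\end{lemma}
\begin{proof}
  Assume \eqref{eq:morrey}, and let $f = (vw)(\cdot, s)$ and $\tau \in (0, 1]$.
  Summing \eqref{eq:upper} over a $\sqrt\tau$-net gives $\|\nabla e^{\tau\Delta} f\|_\linf \le C\tau^{-1}$.
  We also have $\|\nabla e^{\tau\Delta} f\|_{L^1(\Omega)} \le C\tau^{-1/2}$. By interpolation,
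  \begin{align*}
    \|\nabla e^{\tau\Delta} f\|_{L^{4n}(\Omega)} \le C \tau^{-1 + \frac1{8n}}.
  \end{align*}
  The right-hand side is integrable, so the variation-of-constants formula shows that $\nabla v$ is bounded in $L^{4n}(\Omega)$.
  By H\"older's inequality and mass conservation, $\|u\nabla v\|_{L^{2n}(\Omega)} \le C \|u\|_\linf^{1 - 1/(4n)}$. Thus \eqref{eq:upper} yields
  \begin{align*}
    \|u(\cdot, t)\|_\linf \le \|u_0\|_\linf + C \int_0^t (t-s)^{-3/4} \|u(\cdot, s)\|_\linf^{1 - \frac1{4n}} \dd s.
  \end{align*}
  Hence $u$ is bounded, which contradicts Lemma~\ref{lm:local}.
\end{proof}

We call an interval $[t_1, t_2] \subset (0, T)$ \emph{$r$-admissible} if $0 < r \le 1$ and $t_2 - t_1 \le \min\{r^2, T - t_2\}$.
Subintervals of $r$-admissible intervals are again $r$-admissible. For such an interval and $y \in \ombar$ we put
\begin{align*}
  S \defs \max_{t \in [t_1, t_2]} r^{-n} \int_{\Omega_{4r}(y)} u(\cdot, t).
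\end{align*}
The rest of this subsection shows that the following estimate is incompatible with $T < \infty$.

\begin{cond} \label{cond}
  There are $p \in (1 - \frac1n, 1)$ and $A > 0$ such that for all $r$, all $r$-admissible intervals $[t_1, t_2]$ and all $y \in \ombar$,
  \begin{align*}
    r^{-n} \int_{t_1}^{t_2} \int_{\Omega_{3r}(y)} u^p \big( |\nabla \log u|^2 + |\nabla v|^2 \big) \le A S^p.
  \end{align*}
\end{cond}

The condition controls the flux of cells linearly in their mass. There is a small factor when the interval is short, and also when the signal is flat.

\begin{lemma} \label{lm:flux}
  Assume Condition~\ref{cond}. Then there are $a \in (0, \frac14)$ and $C > 0$ with the following property.
  If $[t_1, t_2]$ is $r$-admissible, $y \in \ombar$, $D \defs \Omega_{2r}(y) \times (t_1, t_2)$ and $E \defs r^{-n} \iint_D |\nabla v|^2$, then
  \begin{align}
    r^{-n-1} \iint_D \big( |\nabla u| + u |\nabla v| \big) &\le C \Big( \frac{t_2 - t_1}{r^2} \Big)^{2a} S, \label{eq:flux1} \\
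    r^{-n-1} \iint_D u |\nabla v| &\le C \min\{1, E\}^a \, S. \label{eq:flux2}
  \end{align}
\end{lemma}
\begin{proof}
  We pass to the variables $x/r$ and $t/r^2$ and divide $u$ by $S$. In this way we may take $r = S = 1$.
  The Sobolev constant of the dilated domain is bounded uniformly for $r \le 1$.

  Let $0 \le \psi \le 1$ be a $1$-Lipschitz function that equals $1$ on $B_2(y)$ and vanishes outside $B_3(y)$, and let $f \defs u^{p/2} \psi$.
  Then $\int f^{2/p} \le 1$ at each time, and Condition~\ref{cond} gives $\int_{t_1}^{t_2} \int (|\nabla f|^2 + f^2) \le C$.
  By the H\"older and Sobolev inequalities,
  \begin{align*}
    \iint_D u^{p + \frac2n}
    \le \int_{t_1}^{t_2} \Big( \int f^{\frac{2n}{n-2}} \Big)^{\frac{n-2}{n}} \Big( \int f^{\frac2p} \Big)^{\frac2n}
    \le C.
  \end{align*}
  Since $p > 1 - \frac1n$, we have $2 - p < p + \frac2n$. Define $a$ by $4a = 1 - \frac{2-p}{p + 2/n}$.
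  For measurable $D' \subset D$, the Cauchy--Schwarz inequality, Condition~\ref{cond} and H\"older's inequality give
  \begin{align*}
    \iint_{D'} u \big( |\nabla \log u| + |\nabla v| \big) \le C \Big( \iint_{D'} u^{2-p} \Big)^{1/2} \le C |D'|^{2a}.
  \end{align*}
  With $D' = D$ this is \eqref{eq:flux1}, and it also gives \eqref{eq:flux2} when $E \ge 1$.
  If $E < 1$, we take for $D'$ the part of $D$ where $|\nabla v| > E^{1/4}$. Then $|D'| \le E^{1/2}$, so
  $\iint_D u |\nabla v| \le E^{1/4} + C E^a \le C E^a$.
\end{proof}

For a fixed center $x_0 \in \ombar$, we measure the density at scale $r$ by
\begin{align*}
  N_r(t) \defs \sup_{y \in \ombar} \, e^{-|y - x_0|/r} \, r^{-n} \int_{\Omega_r(y)} u(\cdot, t) \le r^{-n} \intom u_0.
\end{align*}
Covering $\Omega_{4r}(y)$ with balls from an $r$-net shows that
\begin{align} \label{eq:cover}
  r^{-n} \int_{\Omega_{4r}(y)} u(\cdot, t) \le C e^{|y - x_0|/r} N_r(t).
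\end{align}

\begin{lemma} \label{lm:prop}
  Assume Condition~\ref{cond}. Then $\sup_{[t_1, t_2]} N_r \le C N_r(t_1)$ for every $r$-admissible interval $[t_1, t_2]$.
\end{lemma}
\begin{proof}
  We test the first equation of \eqref{prob:p} with a Lipschitz cutoff between $B_r(y)$ and $B_{2r}(y)$. For $t \in [t_1, t_2]$ this gives
  \begin{align*}
    \int_{\Omega_r(y)} u(\cdot, t) \le \int_{\Omega_{2r}(y)} u(\cdot, t_1) + \frac1r \int_{t_1}^{t} \int_{\Omega_{2r}(y)} \big( |\nabla u| + u |\nabla v| \big).
  \end{align*}
  By \eqref{eq:flux1} and \eqref{eq:cover},
  \begin{align*}
    \sup_{[t_1, t_2]} N_r \le C N_r(t_1) + C \Big( \frac{t_2 - t_1}{r^2} \Big)^{2a} \sup_{[t_1, t_2]} N_r.
  \end{align*}
  The last term can be absorbed when $(t_2 - t_1)/r^2$ is below a fixed constant.
  Every $r$-admissible interval splits into a bounded number of such intervals.
\end{proof}

We now compare two scales. It is essential that the constant $C_0$ below does not depend on their ratio.

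\begin{lemma} \label{lm:step}
  Assume Condition~\ref{cond}. There is $C_0 > 0$, and for each $\theta = 2^{-J}$ with $J \in \N$ there is $C_\theta > 0$, such that
  \begin{align*}
    N_{\theta r}(t_0 - \theta^2 r^2) \le \Big( C_0 + C_\theta \big( \min\{1, E\}^a + e^{-\Lambda/2} \big) \Big) N_r(t_0 - r^2)
  \end{align*}
  whenever $x_0 \in \ombar$, $0 < r^2 < t_0 \le T$ and $\Lambda \ge 2$. Here
  \begin{align*}
    E \defs r^{-n} \int_{t_0 - r^2}^{t_0 - \theta^2 r^2} \int_{\Omega_{\Lambda r}(x_0)} |\nabla v|^2.
  \end{align*}
\end{lemma}
\begin{proof}
  Let $t_1 \defs t_0 - r^2$, $t_2 \defs t_0 - \theta^2 r^2$ and $y \in \ombar$. Testing the first equation with $G(x, y, t_0 - t)$ gives
  \begin{align*}
    \intom G(\cdot, y, \theta^2 r^2) u(\cdot, t_2)
    = \intom G(\cdot, y, r^2) u(\cdot, t_1) + \int_{t_1}^{t_2} \intom \nabla_x G(\cdot, y, t_0 - t) \cdot u \nabla v.
  \end{align*}
  By \eqref{eq:lower}, the left-hand side is at least $c (\theta r)^{-n} \int_{\Omega_{\theta r}(y)} u(\cdot, t_2)$.
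  Let $(y_i)$ be an $r$-net. By \eqref{eq:upper}, the first term on the right is at most
  \begin{align*}
    C \sum_i e^{-2|y_i - y|/r} e^{|y_i - x_0|/r} N_r(t_1) \le C e^{|y - x_0|/r} N_r(t_1).
  \end{align*}
  Neither $c$ nor $C$ depends on $\theta$. In the last term we have $|\nabla_x G| \le C_\theta r^{-n-1} e^{-2|x - y|/r}$.
  We multiply by $e^{-|y - x_0|/(\theta r)} \le e^{-2|y - x_0|/r}$ and take the supremum over $y$:
  \begin{align} \label{eq:step}
    N_{\theta r}(t_2) \le C_0 N_r(t_1) + C_\theta \sum_i e^{-2|y_i - x_0|/r} \, r^{-n-1} \int_{t_1}^{t_2} \int_{\Omega_r(y_i)} u |\nabla v|.
  \end{align}

  The interval $[t_1, t_2]$ is the union of the $r$-admissible intervals $[t_0 - 2^{-j} r^2, t_0 - 2^{-j-1} r^2]$ with $0 \le j < 2J$.
  Lemma~\ref{lm:prop} therefore gives $N_r \le C_\theta N_r(t_1)$ on $[t_1, t_2]$.
  By \eqref{eq:flux2} and \eqref{eq:cover}, the sum in \eqref{eq:step} is at most
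  \begin{align*}
    C_\theta N_r(t_1) \sum_i e^{-|y_i - x_0|/r} \min\{1, E_i\}^a,
    \qquad E_i \defs r^{-n} \int_{t_1}^{t_2} \int_{\Omega_{2r}(y_i)} |\nabla v|^2.
  \end{align*}
  If $|y_i - x_0| \le (\Lambda - 2) r$, then $E_i \le E$. The weights $e^{-|y_i - x_0|/r}$ of the other indices sum to at most $C e^{-\Lambda/2}$.
\end{proof}

\begin{prop} \label{prop:criterion}
  If $T < \infty$, then Condition~\ref{cond} fails.
\end{prop}
\begin{proof}
  Suppose that it holds. We first fix $\theta = 2^{-J}$ with $C_0 + 1 \le \theta^{-1}$.
  Then we fix $\Lambda \ge 2$ and $\eps \in (0,1)$ with $C_\theta (\eps^a + e^{-\Lambda/2}) \le 1$, and finally $r_* > 0$ with $\Lambda r_*^2 \le T/4$.

  Let $x_0 \in \ombar$, $t_0 \in [T/2, T]$ and $r \in (0, r_*]$. Write $r = \theta^k r_0$ with $k \in \N_0$ and $r_0 \in (\theta r_*, r_*]$.
  We apply Lemma~\ref{lm:step} at the radii $\theta^j r_0$, $0 \le j < k$.
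  If $E \le \eps$ at such a radius, the factor in that lemma is at most $\theta^{-1}$. Otherwise it is at most $C_0 + 2C_\theta$.
  By \eqref{eq:count}, the second case occurs for a number of $j$ that is bounded independently of $x_0$, $t_0$ and $r$. Hence
  \begin{align*}
    N_r(t_0 - r^2) \le C \theta^{-k} N_{r_0}(t_0 - r_0^2) \le C r^{-1}.
  \end{align*}

  Now let $T - r_*^2 \le t < T$. For $r \le \sqrt{T - t}$, the choice $t_0 = t + r^2$ gives $\int_{\Omega_r(x_0)} u(\cdot, t) \le C r^{n-1}$.
  A larger ball can be covered by balls of radius $\sqrt{T - t}$. Since $u$ is bounded at earlier times, we obtain
  \begin{align*}
    \int_{\Omega_r(x_0)} u(\cdot, t) \le C r^{n-1} + C r^n (T - t)^{-1/2} \qquad \text{for all } r \in (0, 1] \text{ and } t \in (0, T).
  \end{align*}
  In view of \eqref{eq:w}, integration in time gives \eqref{eq:morrey}. This contradicts Lemma~\ref{lm:morrey}.
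\end{proof}

\subsection{Global existence for $\|v_0\|_\linf \le \pi\sqrt{n/(n-1)}$}

To verify Condition~\ref{cond} we use a localized sublinear functional. Put $X \defs \nabla \log u$, so that $u_t = \nabla \cdot (u (X - \nabla v))$.
Let $p \in (0,1)$, let $\Phi$ be a $C^1$ function of $(x, t)$, and let $\psi$ be a Lipschitz function of $x$. An integration by parts gives
\begin{align} \label{eq:identity}
  \ddt \intom u^p \Phi \psi^2
  &= \intom u^p \Big[ p(1-p) \Phi \, X \cdot (X - \nabla v) - p \nabla\Phi \cdot (X - \nabla v) + \Phi_t \Big] \psi^2 \notag \\
  &\quad - 2p \intom u^p \Phi \psi \, \nabla\psi \cdot (X - \nabla v).
\end{align}

\begin{lemma} \label{lm:weight}
  Let $p \in (1 - \frac1n, 1)$ and $c, C > 0$. Suppose that for each interval $[t_1, t_2] \subset (0, T)$ with $t_2 - t_1 \le T - t_2$ there is a function $0 < \Phi \le 1$ such that
  \begin{align} \label{eq:weight}
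    \ddt \intom u^p \Phi \psi^2 \ge c \intom u^p \big( |X|^2 + |\nabla v|^2 \big) \psi^2 - C \intom u^p |\nabla\psi|^2
  \end{align}
  on $[t_1, t_2]$ for all Lipschitz functions $\psi$. Then Condition~\ref{cond} holds.
\end{lemma}
\begin{proof}
  Take $0 \le \psi \le 1$ with $\psi = 1$ on $B_{3r}(y)$, $\psi = 0$ outside $B_{4r}(y)$ and $|\nabla\psi| \le 1/r$.
  Integrate \eqref{eq:weight} over $[t_1, t_2]$. Then use $t_2 - t_1 \le r^2$ and H\"older's inequality in the form $\int_{\Omega_{4r}(y)} u^p \le C r^n S^p$.
\end{proof}

\begin{prop} \label{prop:small}
  If $M < \pi \sqrt{n/(n-1)}$, then Condition~\ref{cond} holds.
\end{prop}
\begin{proof}
  Choose $p \in (1 - \frac1n, 1)$ with $M \sqrt p < \pi$, and then $\kappa$ with $\frac{\sqrt p}{2} < \kappa < \frac{\pi}{2M}$.
  On $[0, M]$, the function
  \begin{align*}
    \varphi(s) \defs \cos(\kappa s)^{1-p}
  \end{align*}
  is smooth, positive, nonincreasing and at most $1$. Let $\Phi \defs \varphi(v)$. Since $vw \ge 0$, we have $\Phi_t \ge \varphi'(v) \Delta v$, and so
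  \begin{align*}
    \intom u^p \Phi_t \psi^2 \ge - \intom u^p \big( p \varphi' X \cdot \nabla v + \varphi'' |\nabla v|^2 \big) \psi^2 - 2 \intom u^p \varphi' \psi \, \nabla v \cdot \nabla\psi.
  \end{align*}
  Hence the right-hand side of \eqref{eq:identity} is at least
  \begin{align*}
    \intom u^p \mathcal Q \, \psi^2 - C \intom u^p (|X| + |\nabla v|) |\psi| |\nabla\psi|,
  \end{align*}
  where
  \begin{align*}
    \mathcal Q \defs p(1-p) \varphi |X|^2 - \big( p(1-p)\varphi + 2p\varphi' \big) X \cdot \nabla v + (p\varphi' - \varphi'') |\nabla v|^2.
  \end{align*}
  This quadratic form in $(X, \nabla v)$ is positive definite, uniformly on $[0, M]$, because
  \begin{align*}
    p\varphi' - \varphi'' - \frac{\big( p(1-p)\varphi + 2p\varphi' \big)^2}{4p(1-p)\varphi}
    &= -\varphi'' - \frac{p}{1-p} \frac{\varphi'^2}{\varphi} - \frac{p(1-p)}{4} \varphi \\
    &= (1-p) \Big( \kappa^2 - \frac p4 \Big) \varphi > 0.
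  \end{align*}
  Young's inequality now gives \eqref{eq:weight}, and Lemma~\ref{lm:weight} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global} (ii)]
  Suppose that $\tmax < \infty$. At positive times $w > 0$ in $\ombar$, so comparison shows that $\max v(\cdot, t) < \|v_0\|_\linf$ for $t > 0$.
  After the restart we therefore have $M < \pi\sqrt{n/(n-1)}$. Propositions~\ref{prop:small} and~\ref{prop:criterion} then contradict each other.
\end{proof}

\subsection{Blow-up requires exhaustion of the signal}

From here on, $M$ is arbitrary. Because the absorber is immobile and decays slowly, the signal cannot recover quickly.

\begin{lemma} \label{lm:vt}
  There is $C_1 \ge 0$ such that $v_t \le C_1$ in $\ombar \times [0, T)$.
\end{lemma}
\begin{proof}
  For small $h > 0$ let $z \defs v(\cdot, t+h) - v(\cdot, t)$. By \eqref{eq:w}, $w(\cdot, t) - w(\cdot, t+h) \le (e^{\delta h} - 1) w(\cdot, t+h)$. Therefore
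  \begin{align*}
    z_t &= \Delta z - w(\cdot, t+h) z + v(\cdot, t) \big( w(\cdot, t) - w(\cdot, t+h) \big) \\
    &\le \Delta z - w(\cdot, t+h) \big( z - (e^{\delta h} - 1) M \big).
  \end{align*}
  The maximum principle gives $z \le \max\{(e^{\delta h} - 1) M, \max z(\cdot, 0)\}$.
  Dividing by $h$ and letting $h \to 0$, we obtain the claim with $C_1 \defs \max\{\delta M, \|v_t(\cdot, 0)\|_\linf\}$.
\end{proof}

\begin{prop} \label{prop:kato}
  Suppose that $\Theta(t) \defs \big\| \int_0^{T-t} e^{\sigma\Delta} w(\cdot, t) \dd\sigma \big\|_\linf$ is bounded on $(0, T)$. Then Condition~\ref{cond} holds.
\end{prop}
\begin{proof}
  Fix any $p \in (1 - \frac1n, 1)$, and let $[t_1, t_2] \subset (0, T)$ satisfy $t_2 - t_1 \le T - t_2$. Define
  \begin{align*}
    F(\cdot, t) \defs \int_t^{t_2} e^{(s-t)\Delta} |\nabla v(\cdot, s)|^2 \dd s \ge 0 \qquad \text{for } t \in [t_1, t_2].
  \end{align*}
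  Since $|\nabla v|^2$ is H\"older continuous, $F$ is a classical solution of $-F_t = \Delta F + |\nabla v|^2$ with $\partial_\nu F = 0$.

  \emph{Step 1: $F$ is bounded independently of the interval.}
  Let $Y \defs \frac12 (M - v)^2$. From $\Delta v = v_t + vw$ and Lemma~\ref{lm:vt} we get
  \begin{align*}
    |\nabla v|^2 = (\partial_t + \Delta) Y + (M - v)(2v_t + vw) \le (\partial_t + \Delta) Y + 2MC_1 + M^2 w.
  \end{align*}
  As $\partial_\nu Y = 0$, we have
  \begin{align*}
    \int_t^{t_2} e^{(s-t)\Delta} (\partial_s + \Delta) Y \dd s = e^{(t_2 - t)\Delta} Y(\cdot, t_2) - Y(\cdot, t) \le M^2.
  \end{align*}
  By \eqref{eq:w}, $w(\cdot, s) \le e^\delta w(\cdot, t_2)$ for $s \le t_2$. Since $t_2 - t \le T - t_2$, it follows that
  \begin{align*}
    F \le M^2 + 2MC_1 + e^\delta M^2 \, \Theta(t_2) \le C_2.
  \end{align*}

  \emph{Step 2: The weight $\Phi \defs e^{-F}$ satisfies \eqref{eq:weight}.}
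  We have $\nabla\Phi = -\Phi \nabla F$ and $\Phi_t = \Phi (\Delta F + |\nabla v|^2)$. Also,
  \begin{align*}
    \intom u^p \Phi \, \Delta F \, \psi^2 = \intom u^p \Phi \big( |\nabla F|^2 - p X \cdot \nabla F \big) \psi^2 - 2 \intom u^p \Phi \psi \, \nabla F \cdot \nabla\psi.
  \end{align*}
  When this is inserted into \eqref{eq:identity}, the two terms containing $X \cdot \nabla F$ cancel. What remains is
  \begin{align*}
    \ddt \intom u^p \Phi \psi^2
    &= \intom u^p \Phi \Big[ p(1-p) X \cdot (X - \nabla v) - p \nabla v \cdot \nabla F + |\nabla F|^2 + |\nabla v|^2 \Big] \psi^2 \\
    &\quad - 2 \intom u^p \Phi \psi \, \nabla\psi \cdot \big( pX - p\nabla v + \nabla F \big).
  \end{align*}
  The bracket is at least $\frac{p(1-p)}{2} |X|^2 + \frac38 |\nabla v|^2 + \frac12 |\nabla F|^2$.
  Young's inequality and $e^{-C_2} \le \Phi \le 1$ give \eqref{eq:weight}, and Lemma~\ref{lm:weight} applies.
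\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:blowup}]
  The function $\Theta$ is bounded on $(0, T')$ for each $T' < T$. So \eqref{eq:kato} follows from Propositions~\ref{prop:kato} and~\ref{prop:criterion}.
  Since $\Theta(t) \le (T - t) \|w(\cdot, t)\|_\linf$, the latter quantity is unbounded. By \eqref{eq:w}, so is $(T - t)^2 \|u(\cdot, t)\|_\linf$.

  Suppose next that $v \ge c > 0$ in $\ombar \times [0, T)$. For $t < t' < T$, the variation-of-constants formula and \eqref{eq:w} give
  \begin{align*}
    M \ge \int_t^{t'} e^{(t' - s)\Delta} (vw)(\cdot, s) \dd s \ge c e^{-\delta} \int_0^{t' - t} e^{\sigma\Delta} w(\cdot, t) \dd\sigma.
  \end{align*}
  Letting $t' \nearrow T$ shows that $\Theta$ is bounded, contrary to \eqref{eq:kato}.
  As $v$ is positive and continuous, there must be times $t_k \nearrow T$ with $\min v(\cdot, t_k) \to 0$.
  By Lemma~\ref{lm:vt}, $\min v(\cdot, t) \le \min v(\cdot, t_k) + C_1 (T - t_k)$ for $t \ge t_k$. This proves the first part of \eqref{eq:exhaust}.
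  The second part is Theorem~\ref{th:global} (ii), applied to the solution restarted at time $t$.
\end{proof}

\subsection{Global existence for radial data} \label{sec:radial}

Let now $\Omega = B_R(0)$, and let the solution be radial. With $b \defs v_r$, the mass function
\begin{align*}
  m(r, t) \defs \int_{B_r(0)} u(\cdot, t)
\end{align*}
satisfies
\begin{align} \label{eq:m}
  m_t = m_{rr} - \frac{n-1}{r} m_r - b m_r, \qquad m_r \ge 0, \qquad m(0, t) = 0.
\end{align}
If $\nu$ is a constant larger than $m$ in some region, then every function of the form $\ell = \mathrm{const} - \log(\nu - m)$ satisfies
\begin{align} \label{eq:log}
  \ell_t = \ell_{rr} - \frac{n-1}{r} \ell_r - \ell_r^2 - b \ell_r, \qquad \ell_r \ge 0
\end{align}
in that region. The term $-\ell_r^2$ will absorb the drift, regardless of its size.

We write
\begin{align*}
  Q_L(\rho, t) \defs [0, \rho] \times [t - L\rho^2, t].
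\end{align*}
All radii are at most $\rho_0 \defs \min\{R, \frac14\}$, and all boxes on which we use \eqref{eq:m} lie in $[0, R] \times (0, T)$.
To \emph{normalize} such a box, on which $m \le \mu$, means to pass to $\rho = 1$, $t = 0$ and $\mu = 1$.
This is done by parabolic scaling and division of $m$ by $\mu$. It replaces $b$ by $\rho b$ and preserves \eqref{eq:m} and the next lemma.

\begin{lemma} \label{lm:b}
  For $t \in \R$, $0 < \rho \le \rho_0$ and $0 < h \le s/2$ with $s + h \le \rho_0$,
  \begin{align} \label{eq:b}
    \int_{t - \rho^2}^{t} \int_0^\rho b^2 \, r \dd r \dd t' \le C \rho^2
    \qquad \text{and} \qquad
    \int_{t - h^2}^{t} \int_{s-h}^{s+h} b^2 \dd r \dd t' \le C h.
  \end{align}
\end{lemma}
\begin{proof}
  Integrate \eqref{eq:diss} with $x_0 = 0$ over $t_0 \in (t - \rho^2, t + \rho^2)$.
  For $|x| \le \rho$ and $t' \in (t - \rho^2, t)$, this range contains the interval $(t' + \frac12 |x|^2, t' + |x|^2)$, on which the kernel is at least $c|x|^{-n}$.
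  Hence $\int_{t - \rho^2}^t \int_{B_\rho(0)} |x|^{2-n} b^2 \le C\rho^2$, which is the first claim.

  Now let $|x_0| = s$. For $|r - s| \le h$, the sphere $\partial B_r(0)$ meets $B_{2h}(x_0)$ in a set of area at least $c h^{n-1}$.
  So the second claim follows from \eqref{eq:carleson} with radius $2h$.
\end{proof}

The first consequence is that a fixed fraction of the mass always escapes from the origin.

\begin{lemma} \label{lm:origin}
  There are $L_1 \ge 1$ and $\gamma, C > 0$ with the following property. If $m \le \mu$ on $Q_{2L_1}(\rho, t)$, then
  \begin{align*}
    m(\sigma\rho, t) \le C \sigma^\gamma \mu \qquad \text{for all } \sigma \in (0, 1].
  \end{align*}
\end{lemma}
\begin{proof}
  We first find $\eta \in (0,1)$ and $L_1 \ge 1$ such that
  \begin{align} \label{eq:origin}
    m \le \mu \text{ on } Q_{L_1}(\rho, t) \qquad \text{implies} \qquad m(\rho/4, t) \le (1 - \eta)\mu.
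  \end{align}
  Normalize the box, and put
  \begin{align*}
    \ell \defs \log \frac{1 + \eta}{1 + \eta - m} \in \big[ 0, \log(1 + \eta^{-1}) \big], \qquad
    \zeta(r) \defs 1 - r, \qquad
    y(t) \defs \int_0^1 \ell \, r \zeta^2 \dd r.
  \end{align*}
  By \eqref{eq:log} and Young's inequality,
  \begin{align*}
    y' &= -n \int_0^1 \ell_r \zeta^2 + 2 \int_0^1 \ell_r r \zeta - \int_0^1 \ell_r^2 r \zeta^2 - \int_0^1 b \ell_r r \zeta^2 \\
    &\le -n \int_0^1 \ell_r \zeta^2 + 1 + \frac12 \int_0^1 b^2 r.
  \end{align*}
  Since $\ell$ vanishes at $r = 0$, we have $\int_0^1 \ell_r \zeta^2 = 2 \int_0^1 \ell \zeta \ge y$.
  We use the first bound in \eqref{eq:b} on time intervals of length $1$ and obtain
  \begin{align*}
    y(0) \le e^{-L_1} \log(1 + \eta^{-1}) + C,
  \end{align*}
  where $C$ depends on neither $\eta$ nor $L_1$.
  As $\ell$ is nonnegative and nondecreasing in $r$, there is a constant $C_*$, also independent of $\eta$ and $L_1$, such that $\ell(\frac14, 0) \le C_*$ whenever $e^{-L_1} \log(1 + \eta^{-1}) \le 1$.
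  Choose $\eta \defs \frac12 e^{-C_*}$, and then $L_1$ so large that this inequality holds.
  Then $1 + \eta - m(\frac14, 0) \ge e^{-C_*} = 2\eta$, which proves \eqref{eq:origin}.

  Under the hypothesis of the lemma, \eqref{eq:origin} and induction give $m \le (1 - \eta)^j \mu$ on $Q_{2L_1}(4^{-j}\rho, t)$ for all $j \in \N_0$.
  The claim follows with $4^{-\gamma} = 1 - \eta$.
\end{proof}

The second consequence is that only little mass can cross an annulus in a short time.

\begin{lemma} \label{lm:speed}
  For every $\eps > 0$ there is $\eta \in (0,1)$ with the following property. If $t_1 = t - \eta\rho^2$ and $m \le \mu$ on $[0, 2\rho] \times [t_1, t]$, then
  \begin{align*}
    m(\rho, t) \le m(2\rho, t_1) + \eps\mu.
  \end{align*}
\end{lemma}
\begin{proof}
  For $N \in \N$ put $h \defs \frac{\rho}{2N}$ and $\eta \defs (2N)^{-2}$, so that $t - t_1 = h^2$. Let
  \begin{align*}
    g \defs m - m(2\rho, t_1), \qquad r_j \defs 2\rho - 2jh, \qquad \mu_j \defs \max_{[t_1, t]} g(r_j, \cdot) \qquad \text{for } 0 \le j \le N.
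  \end{align*}
  Then $\mu_0 \le \mu$, the numbers $\mu_j$ are nonincreasing, and we have to show that $\mu_N \le \eps\mu$. We may assume that all $\mu_j$ are positive.

  Fix $j < N$ and $\nu > \mu_j$. On $[0, r_j] \times [t_1, t]$, the function $\ell \defs \log \frac{\nu}{\nu - g}$ satisfies \eqref{eq:log}, and $\ell(\cdot, t_1) \le 0$.
  Let $s \defs r_j - h$ and $\zeta(r) \defs (1 - |r - s|/h)_+$. We drop the term $-\frac{n-1}{r}\ell_r \le 0$ and find
  \begin{align*}
    \ddt \int \ell \zeta^2
    \le -2 \int \ell_r \zeta \zeta' - \int \ell_r^2 \zeta^2 - \int b \ell_r \zeta^2
    \le \frac4h + \frac12 \int_{s-h}^{s+h} b^2.
  \end{align*}
  By the second bound in \eqref{eq:b}, $\int \ell \zeta^2 \le Ch$ throughout $[t_1, t]$.
  Since $\ell$ is nondecreasing in $r$ and $\int \zeta^2 = \frac23 h$, this gives $\ell(r_{j+1}, \cdot) \le C_*$, with $C_*$ independent of $N$, $j$ and $\nu$.
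  Letting $\nu \searrow \mu_j$, we obtain $\mu_{j+1} \le (1 - e^{-C_*}) \mu_j$. It remains to choose $N$ with $(1 - e^{-C_*})^N \le \eps$.
\end{proof}

Where the signal is flat, the mass decays at the same rate as for the heat equation.

\begin{lemma} \label{lm:good}
  For every $\kappa \in (0, \frac14]$ there are $L \ge 1$ and $\eps_0 > 0$ with the following property. If
  \begin{align*}
    m \le \mu \text{ on } Q_L(\rho, t)
    \qquad \text{and} \qquad
    \rho^{-n} \int_{t - L\rho^2}^{t} \int_{B_\rho(0)} |\nabla v|^2 \le \eps_0,
  \end{align*}
  then $m(\kappa\rho, t) \le 2 (2\kappa)^n \mu$.
\end{lemma}
\begin{proof}
  Normalize the box, and let $L \defs L' + 2L_1$ with $L' \in \N$. Double integrals below extend over the times $(-L', 0)$.
  By Lemma~\ref{lm:origin}, $m(r, t) \le C r^\gamma$ on $[0, 1] \times [-L', 0]$.

  \emph{Step 1: The drift term is small.}
  Let $0 \le \zeta \le 1$ be Lipschitz with $\zeta(1) = 0$. Multiplying \eqref{eq:m} by $m r \zeta^2$ gives
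  \begin{align*}
    \frac12 \ddt \int_0^1 m^2 r \zeta^2
    &= -\int_0^1 m_r^2 r \zeta^2 - n \int_0^1 m m_r \zeta^2 - 2 \int_0^1 m m_r r \zeta \zeta' - \int_0^1 b m m_r r \zeta^2 \\
    &\le -\frac12 \int_0^1 m_r^2 r \zeta^2 + 4 \int_0^1 m^2 r \zeta'^2 + \int_0^1 b^2 m^2 r \zeta^2.
  \end{align*}
  By \eqref{eq:b}, $\iint b^2 r \le CL'$. We use the above inequality with $\zeta = 1 - r^2$, and with $\zeta = \min\{1, (2 - r/\sigma)_+\}$ for $\sigma \in (0, \frac12)$.
  In both cases $\int_0^1 r \zeta'^2 \le C$, and we obtain
  \begin{align*}
    \iint m_r^2 \, r (1 - r^2)^2 \le CL'
    \qquad \text{and} \qquad
    \iint_{\{r < \sigma\}} m_r^2 \, r \le CL' \sigma^{2\gamma}.
  \end{align*}
  The smallness hypothesis gives $\iint_{\{r > \sigma\}} b^2 r \le C \sigma^{2-n} \eps_0$.
  Let $\omega(r) \defs r(1 - r^2)$. Splitting the integral at $r = \sigma$ and applying the Cauchy--Schwarz inequality, we get
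  \begin{align} \label{eq:I}
    I \defs \iint |b| m_r \omega \le CL' \sigma^\gamma + C \big( L' \sigma^{2-n} \eps_0 \big)^{1/2}.
  \end{align}

  \emph{Step 2: Comparison with $r^n$.}
  The function $r^n$ solves \eqref{eq:m} with $b = 0$. So $g \defs (m - r^n)_+$ satisfies, in the weak sense,
  \begin{align*}
    g_t \le g_{rr} - \frac{n-1}{r} g_r + |b| m_r,
  \end{align*}
  as one sees by approximating the positive part with smooth convex functions that vanish on $(-\infty, 0]$.
  Both $g$ and $\omega$ vanish at $r = 0$ and $r = 1$. Moreover,
  \begin{align*}
    \omega'' + \Big( \frac{n-1}{r} \omega \Big)' = -(2n+4) r \le -\omega.
  \end{align*}
  Testing with $\omega$ therefore gives
  \begin{align*}
    \int_0^1 g(\cdot, 0) \, \omega \le e^{-L'} + I.
  \end{align*}
  On $[\kappa, 2\kappa]$ we have $\omega \ge \frac34 \kappa$ and $g(\cdot, 0) \ge m(\kappa, 0) - (2\kappa)^n$. Hence
  \begin{align*}
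    m(\kappa, 0) \le (2\kappa)^n + \tfrac43 \kappa^{-2} \big( e^{-L'} + I \big).
  \end{align*}
  By \eqref{eq:I}, the last term is at most $(2\kappa)^n$ if we choose first $L'$ large, then $\sigma$ small, and finally $\eps_0$ small.
\end{proof}

\begin{prop} \label{prop:radial}
  There is $C > 0$ such that $m(r, t) \le C r^{n-1}$ for all $r \in (0, R]$ and $t \in (0, T)$.
\end{prop}
\begin{proof}
  Fix $\theta \in (0, \frac18]$ with $(2 \cdot 4^n + 1)\theta \le 1$.
  Let $\eta$ be given by Lemma~\ref{lm:speed} for $\eps = \theta^n$, and let $L$ and $\eps_0$ be given by Lemma~\ref{lm:good} for $\kappa = 2\theta$.
  Fix $r_0 \in (0, \rho_0]$ with $2L r_0^2 \le T/4$. For $t_0 \in [T/2, T)$ and $r \le r_0$ put
  \begin{align*}
    m^*(r) \defs \max_{Q_{2L}(r, t_0)} m.
  \end{align*}
  This is a nondecreasing function of $r$. Call the radius $r$ \emph{good} if
  \begin{align*}
    r^{-n} \int_{t_0 - 2Lr^2}^{t_0 - \eta\theta^2 r^2} \int_{B_r(0)} |\nabla v|^2 \le \eps_0.
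  \end{align*}

  Let $r$ be good, let $t \in [t_0 - 2L\theta^2 r^2, t_0]$, and put $t_1 \defs t - \eta\theta^2 r^2$.
  Then $[t_1 - Lr^2, t_1]$ is contained in $[t_0 - 2Lr^2, t_0 - \eta\theta^2 r^2]$.
  We apply Lemma~\ref{lm:speed} with $\rho = \theta r$, and then Lemma~\ref{lm:good} with $\rho = r$ at time $t_1$:
  \begin{align*}
    m(\theta r, t) \le m(2\theta r, t_1) + \theta^n m^*(r) \le (2 \cdot 4^n + 1) \theta^n m^*(r) \le \theta^{n-1} m^*(r).
  \end{align*}
  Thus $m^*(\theta r) \le \theta^{n-1} m^*(r)$ for good $r$, while $m^*(\theta r) \le m^*(r)$ for every $r$.

  By \eqref{eq:count}, at most $k_0$ of the radii $\theta^k r_0$ fail to be good, where $k_0$ does not depend on $t_0$. Therefore
  \begin{align*}
    m(\theta^k r_0, t_0) \le \theta^{(n-1)(k - k_0)} \intom u_0 \qquad \text{for all } k \in \N_0.
  \end{align*}
  The claim follows, because $m$ is nondecreasing in $r$ and at most $\intom u_0$, and because $u$ is bounded for $t \le T/2$.
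\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global} (i)]
  Suppose that $T = \tmax < \infty$, and extend $m$ constantly to $r > R$. Let $y \in \ombar$, $r \in (0, 1]$ and $t \in (0, T)$.
  If $|y| \le 2r$, Proposition~\ref{prop:radial} gives $\int_{\Omega_r(y)} u \le m(3r, t) \le C r^{n-1}$.
  If $|y| > 2r$, then $B_r(y)$ occupies at most a fraction $C (r/|y|)^{n-1}$ of each sphere around the origin. So
  \begin{align*}
    \int_{\Omega_r(y)} u(\cdot, t) \le C \Big( \frac{r}{|y|} \Big)^{n-1} m(2|y|, t) \le C r^{n-1}.
  \end{align*}
  By \eqref{eq:w}, the same bound holds for $w$. This contradicts Lemma~\ref{lm:morrey}.
\end{proof}

\begin{remark}
  The equations for $v$ and $w$ enter Proposition~\ref{prop:radial} only through \eqref{eq:diss}.
  The proposition therefore holds for any continuous radial drift with $|b| \le C|\nabla v|$, where $v \ge 0$ is a bounded classical subsolution of the Neumann heat equation.
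  This includes bounded sensitivities of either sign and arbitrary absorption mechanisms.
  For nonradial solutions of \eqref{prob:p} with a large signal, we have no substitute for Lemmas~\ref{lm:origin} and~\ref{lm:speed}.
  By Proposition~\ref{prop:criterion}, it would suffice to verify Condition~\ref{cond}.
\end{remark}

\section{Large time behavior}

In this section $\tmax = \infty$. We assume neither symmetry nor smallness.

\subsection{Decay of $v$}

The absorber cannot be small on a large part of the domain.

\begin{lemma} \label{lm:logw}
  There is $C > 0$ such that
  \begin{align*}
    |\{x \in \Omega : w(x, t) < \eps\}| \le \frac{C}{\log(1/\eps)} \qquad \text{for all } t \ge 2 \text{ and } \eps \in (0,1).
  \end{align*}
\end{lemma}
\begin{proof}
  Testing the second equation with $v$ gives $\int_0^\infty \intom |\nabla v|^2 \le \frac12 \intom v_0^2$. As in \cite{F}, we have
  \begin{align*}
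    \ddt \intom \log u = \intom |\nabla \log u|^2 - \intom \nabla \log u \cdot \nabla v \ge -\frac14 \intom |\nabla v|^2.
  \end{align*}
  Hence $\intom \log u(\cdot, t) \ge -C$ for $t \ge 1$.
  For $t \ge 2$, the third equation gives $w(\cdot, t) \ge e^{-\delta} \int_{t-1}^t u(\cdot, s) \dd s$. By Jensen's inequality, $\intom \log w(\cdot, t) \ge -C$.
  Furthermore, $\intom (\log w)_+ \le \intom w \le \intom w_0 + \frac1\delta \intom u_0$.
  So the negative part of $\log w(\cdot, t)$ is bounded in $L^1(\Omega)$, and Chebyshev's inequality gives the claim.
\end{proof}

\begin{lemma} \label{lm:decay}
  We have $\|v(\cdot, t)\|_\linf \to 0$ as $t \to \infty$.
\end{lemma}
\begin{proof}
  Since $\ddt \intom v = -\intom vw$, the integral $\intom v$ is nonincreasing, and $\liminf_{t \to \infty} \intom vw = 0$.
  By Lemma~\ref{lm:logw},
  \begin{align*}
    \intom v(\cdot, t) \le \frac1\eps \intom (vw)(\cdot, t) + \frac{CM}{\log(1/\eps)} \qquad \text{for } t \ge 2 \text{ and } \eps \in (0,1).
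  \end{align*}
  Taking the lower limit in $t$ and then letting $\eps \to 0$ shows that $\intom v(\cdot, t) \to 0$.
  Finally, \eqref{eq:upper} gives $0 \le v(\cdot, t+1) \le e^{\Delta} v(\cdot, t) \le K \intom v(\cdot, t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:conv}}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
  By Lemma~\ref{lm:decay}, there is $t_* > 0$ with $\|v(\cdot, t_*)\|_\linf \le \frac1{3n}$.
  The last statement of Lemma~\ref{lm:local} applies to the solution restarted at $t_*$.
  Together with uniqueness and conservation of mass, it gives \eqref{eq:conv}.
  Boundedness follows from \eqref{eq:conv} and the continuity of the solution on $\ombar \times [0, \infty)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AKL}
J.~Ahn, K.~Kang and J.~Lee.
Regular solutions of chemotaxis-consumption systems involving tensor-valued sensitivities and Robin type boundary conditions.
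arXiv:2206.01144.

\bibitem{BK}
K.~Baghaei and A.~Khelghati.
Boundedness of classical solutions for a chemotaxis model with consumption of chemoattractant.
\emph{C. R. Math. Acad. Sci. Paris} 355 (2017), 633--639.

\bibitem{CK}
M.~Choulli and L.~Kayser.
Gaussian lower bound for the Neumann Green function of a general parabolic operator.
\emph{Positivity} 19 (2015), 625--646.

\bibitem{FV}
S.~Frassu and G.~Viglialoro.
Boundedness criteria for a class of indirect (and direct) chemotaxis-consumption models in high dimensions.
\emph{Appl. Math. Lett.} 132 (2022), 108108.

\bibitem{F}
M.~Fuest.
Analysis of a chemotaxis model with indirect signal absorption.
\emph{J. Differential Equations} 267 (2019), 4778--4806. arXiv:1901.06962.

\bibitem{JL}
W.~J\"ager and S.~Luckhaus.
On explosions of solutions to a system of partial differential equations modelling chemotaxis.
\emph{Trans. Amer. Math. Soc.} 329 (1992), 819--824.

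\bibitem{Kaz}
N.~Kazamaki.
\emph{Continuous Exponential Martingales and BMO}.
Lecture Notes in Mathematics 1579, Springer, 1994.

\bibitem{KS}
E.~F.~Keller and L.~A.~Segel.
Traveling bands of chemotactic bacteria: a theoretical analysis.
\emph{J. Theoret. Biol.} 30 (1971), 235--248.

\bibitem{LW}
J.~Lankeit and M.~Winkler.
A generalized solution concept for the Keller--Segel system with logarithmic sensitivity: global solvability for large nonradial data.
\emph{NoDEA Nonlinear Differential Equations Appl.} 24 (2017), Art.~49.

\bibitem{LLH}
Y.~Liu, Z.~Li and J.~Huang.
Global boundedness and large time behavior of a chemotaxis system with indirect signal absorption.
\emph{J. Differential Equations} 269 (2020), 6365--6399.

\bibitem{Moser}
J.~Moser.
A Harnack inequality for parabolic differential equations.
\emph{Comm. Pure Appl. Math.} 17 (1964), 101--134.

\bibitem{SWY1}
F.~Shi, W.~Wang and G.~Yang.
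Global regularity for the chemotaxis--Stokes system with signal consumption in $\R^3$.
arXiv:2609.35204.

\bibitem{SWY2}
F.~Shi, W.~Wang and G.~Yang.
Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension.
arXiv:2612.03707.

\bibitem{SW}
C.~Stinner and M.~Winkler.
Global weak solutions in a chemotaxis system with large singular sensitivity.
\emph{Nonlinear Anal. Real World Appl.} 12 (2011), 3727--3740.

\bibitem{Tao}
Y.~Tao.
Boundedness in a chemotaxis model with oxygen consumption by bacteria.
\emph{J. Math. Anal. Appl.} 381 (2011), 521--529.

\bibitem{TW}
Y.~Tao and M.~Winkler.
Eventual smoothness and stabilization of large-data solutions in a three-dimensional chemotaxis system with consumption of chemoattractant.
\emph{J. Differential Equations} 252 (2012), 2520--2543.

\end{thebibliography}

\end{document}
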